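# Short proofs of the rational degree lower bounds for symmetric, unate, read-once and random functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer et al. proved lower bounds on the rational degree of symmetric functions, unate functions, read-once formulas and random functions. We give a short proof of all these bounds, with the tight examples, that uses no outside theorem. The first three follow from the fact that a function supported on one point of a cube has full degree. The fourth follows from the fact that a zero set is determined by a basis.

The proof also gives more. The bound for random functions improves from $n/2-O(\sqrt n)$ to $n/2$, and the symmetric bound $(\deg f+1)/3$ is attained exactly. A separate argument removes the dependence on depth for read-once formulas with parity gates.

## 1. The theorem and what is new

We identify a real function on $\{0,1\}^n$ with its unique multilinear polynomial. The *rational degree* $\operatorname{rdeg} f$ of a Boolean function $f$ is the least value of $\max(\deg p,\deg q)$ such that $q\ne0$ and $f=p/q$ at every input.

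A function is *unate* if it becomes monotone after some variables are negated. The *sensitivity* $s(f)$ is the largest number of neighbours of one input at which $f$ changes value. We write $|x|$ for Hamming weight and call $\{x:|x|=j\}$ *level* $j$.

The main result of Iyer, Jain, Kothari, Kovacs-Deak, Kumar, Schaeffer, Wang and Whitmeyer is the table of bounds in [1, Figure 1]. The following theorem contains every lower bound in that table.

**Theorem 1.** Let $f:\{0,1\}^n\to\{0,1\}$ be nonconstant.

**(a)** If $f$ is symmetric, then $\operatorname{rdeg} f\ge (n+1)/3\ge(\deg f+1)/3$. For infinitely many $n$, some symmetric $f$ has equality throughout.

**(b)** If $f$ is unate, then $\operatorname{rdeg} f=s(f)\ge\sqrt{\deg f}$. Equality holds for $\mathrm{AND}_k\circ\mathrm{OR}_k$.

**(c)** If $f$ has a read-once formula of depth $d\ge 1$, then $\operatorname{rdeg} f$ is at least

- $\sqrt{\deg f}$ if all gates are unate (this covers AC and TC formulas);
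- $\frac13(\deg f)^{1/d}$ if all gates are symmetric (this covers $\mathrm{AC}[\oplus]$);
- $\frac13(\deg f)^{1/(2d)}$ if each gate is symmetric or unate (this covers $\mathrm{TC}[\oplus]$).

**(d)** The fraction of Boolean functions on $n$ variables with rational degree less than $\lfloor n/2\rfloor$ is at most $2^{1-\frac12\binom{n}{\lfloor n/2\rfloor}}$.

### Previous work

In [1], part (d) is proved with $n/2-O(\sqrt n)$ in place of $\lfloor n/2\rfloor$, and part (a) is shown to be tight up to a factor $1+o(1)$. Rajagopalan and Saurabh [3] recently proved the upper bound $n/2+O(\sqrt{n\log n})$ for almost all functions. For the lower bound they rely on [1].

Kothari, Kovacs-Deak, Wang and Yang [2] proved $\deg f\le\widetilde O((\operatorname{rdeg} f)^3)$ for all total functions. This does not give the exponents $1$ and $1/2$ above.

Venkitesh [4] determined the least degree of a polynomial with any given symmetric zero set, by characterizing finite-degree Zariski closures. The bound $(n+1)/3$ and its sharpness in terms of $n$ can also be deduced from his theorem.

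### What is simpler here

| Part | Proof in [1] | Proof here |
|---|---|---|
| (a), lower bound | Symmetrization, squaring, four cases | Split the levels into three classes and apply one short lemma |
| (a), tightness | Three lemmas, a dimension count, a binomial inequality, an avoidance lemma, and the theorem of von zur Gathen and Roche [11] | Two explicit polynomials and a telescoping sum |
| (b) | Restriction to OR, and cited theorems of Nisan and de Wolf | The same short lemma, and no citations |
| (c) | A composition lemma and a branching lemma | Restriction to one gate |
| (d) | Cover's function counting theorem [12], a two-hyperplane version of it, Chernoff and entropy bounds, a numerical inequality | A count of disjoint intervals of sets |

The main savings are in (a) and (d). Part (b) is a direct form of classical arguments [7, 8]. Part (c) keeps the idea of [1], but measures a gate by its degree instead of its fan-in.

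Lemma 3 below is a form of the Alon–Füredi argument [5]. Multiplying by linear factors to reduce to that argument is standard in work on covering the cube (see [4, 6]), and so are products of differences $x_i-x_j$. Counting zero patterns by linear algebra is also a known idea; see [9].

Section 2 is the whole proof of Theorem 1. Section 3 gives self-contained proofs of the two separations for partial functions in [1]. Section 4, which is not needed for Theorem 1, proves the following result. To my knowledge it is new.

**Theorem 2.** If $f$ has a read-once formula of any depth with unate gates and parity gates, then $\operatorname{rdeg} f\ge\frac12\sqrt{\deg f}$.

The authors of [1] conjectured that their depth-dependent bounds are not tight. Theorem 2 confirms this for $\mathrm{AC}[\oplus]$ and $\mathrm{TC}[\oplus]$, with the optimal exponent. The best previous bound at unbounded depth was $\widetilde\Omega((\deg f)^{1/3})$, from [2].

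## 2. Proof of Theorem 1

For $b\in\{0,1\}$, let $p_b$ be a polynomial of least degree that is nonzero wherever $f=b$ and zero wherever $f=1-b$. Write $\nu_b=\nu_b(f)=\deg p_b$. These are the nondeterministic degrees of $1-f$ and $f$. As is well known,
$$\operatorname{rdeg} f=\max(\nu_0,\nu_1).$$
Indeed, $f=p_1/(p_0+p_1)$. Conversely, if $f=p/q$, then $p$ and $q-p$ are candidates for $p_1$ and $p_0$.

Fixing or negating variables does not increase $\nu_0$ or $\nu_1$. Negating $f$ swaps them.

**Lemma 3.** Let $y$ be a point of an $m$-dimensional subcube $Q$, and let $p(y)\neq0$. If $p$ vanishes on $t$ of the spheres $\{x\in Q:\operatorname{dist}(x,y)=j\}$, $1\le j\le m$, then $\deg p\ge t$.

*Proof.* We may assume $Q=\{0,1\}^m$ and $y=0$. Multiply $p$ by $|x|-j$ for each of the other $m-t$ radii $j$. The product is nonzero exactly at $0$. So it is a nonzero multiple of $\prod_i(1-x_i)$, which has degree $m$. Hence $\deg p+(m-t)\ge m$. ∎

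### (a) Symmetric functions

Assume $f(0)=0$, negating $f$ if necessary, and pick $y$ with $f(y)=1$. The $n+1$ levels fall into three classes, and Lemma 3 bounds each class.

- At most $\nu_0$ levels have $f=1$. Use $p_0$, centre $0$, and the whole cube.
- At most $\nu_1$ levels above $y$ have $f=0$. Use $p_1$, centre $y$, and the subcube $\{x\ge y\}$.
- At most $\nu_1$ levels below $y$ have $f=0$. Use $p_1$, centre $y$, and the subcube $\{x\le y\}$.

Therefore $n+1\le\nu_0+2\nu_1\le3\operatorname{rdeg} f$.

*Tightness.* For $1\le k\le n/2$, let $f(x)=1$ exactly when $x$ has at least $k$ ones and at least $k$ zeros. The polynomial $\prod_{j=k}^{n-k}(|x|-j)$ shows that $\nu_0\le n-2k+1$.

List as $g_1,g_2,\dots$ all products $(x_{i_1}-x_{j_1})\cdots(x_{i_k}-x_{j_k})$ over $k$ disjoint pairs of variables. They take values in $\{0,\pm1\}$. So $\sum_\ell 2^\ell g_\ell$ is nonzero exactly where some $g_\ell$ is nonzero, which is exactly where $f=1$. Thus $\nu_1\le k$.

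For $n=3k$ this gives the bound $n/3+1$ for the "middle third" function of [1]. For $n=3k-1$ it gives $\operatorname{rdeg} f=(n+1)/3$. If moreover $k$ is odd, then $\deg f=n$, because by Pascal's rule the coefficient of $x_1\cdots x_n$ is, up to sign,
$$\sum_{j=k}^{2k-1}(-1)^j\binom nj=-\binom{n-1}{k-1}-\binom{n-1}{2k-1}\neq0.\qquad∎$$

### (b) Unate functions

We may assume that $f$ is monotone increasing. A *minterm* is a minimal set of variables that forces $f=1$ when set to $1$. A *maxterm* is a minimal set that forces $f=0$ when set to $0$.

Let $w$ be the largest size of a minterm, and let $s_1$ be the largest sensitivity of a $1$-input. Then:

- $\nu_1\le w$, by the polynomial $\sum_{\text{minterms }S}\prod_{i\in S}x_i$.
- $w\le s_1$, since every variable of a minterm is sensitive at its indicator vector.
- $s_1\le\nu_1$, by Lemma 3, since a $1$-input is the only $1$-input in the subcube obtained by varying its sensitive bits.

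So all three are equal. The same holds with $0$ and $1$ exchanged. Hence $\operatorname{rdeg} f=s(f)$, and
$$\nu_1=\text{largest size of a minterm},\qquad \nu_0=\text{largest size of a maxterm}.\tag{1}$$

Now take a maxterm $T$. Setting its variables to $0$ makes $p_1$ vanish identically, so every monomial of $p_1$ meets $T$. Querying these at most $\nu_0$ variables therefore lowers the degree of $p_1$, whatever the answers.

Repeat with the restrictions of $f$ and $p_1$ until $f$ is constant. This takes at most $\nu_1$ rounds, since $f$ is constant once $p_1$ is. We obtain a decision tree of depth at most $\nu_0\nu_1$. Summing the indicators of its accepting leaves gives
$$\deg f\le\nu_0\nu_1\le(\operatorname{rdeg} f)^2.\tag{2}$$

The function $\mathrm{AND}_k\circ\mathrm{OR}_k$ has degree $k^2$, and by (1) it has rational degree $k$. ∎

### (c) Read-once formulas

If all gates are unate, push the negations to the leaves. Each variable occurs only once, so $f$ is unate and (b) applies.

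For the other two claims, first *prune* the formula: repeatedly hardwire constant subformulas, and inputs on which their gate does not depend. Symmetric gates stay symmetric and unate gates stay unate. Let $G$ be a remaining gate of largest degree $\Delta$. Then $\deg f\le\Delta^d$.

Restrict each subformula feeding $G$ to a single literal. Fix the subformulas hanging off the path from $G$ to the root so that the output depends on $G$. Both steps are possible because these subformulas are nonconstant and have disjoint variables.

This restricts $f$ to $G$, up to negations. So $\operatorname{rdeg} f\ge\operatorname{rdeg} G$. By (a) and (b), this is at least $\Delta/3$ if $G$ is symmetric, and at least $\sqrt\Delta$ if $G$ is unate. ∎

### (d) Almost all functions

Let $V$ be the space of functions of degree at most $r$. Put $M=\dim V=\sum_{j\le r}\binom nj$ and $N=2^n$.

Call $Z$ a *zero set* if $Z=p^{-1}(0)$ for some $p\in V$. For each zero set choose $B\subseteq Z$ with $|B|\le M$ such that every member of $V$ vanishing on $B$ vanishes on $Z$. To do so, take a basis among the evaluations at points of $Z$, viewed as linear functionals on $V$.

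*The intervals $\{A:B\subseteq A\subseteq Z\}$ of different zero sets are disjoint.* Indeed, suppose $A$ lies in the intervals of both $Z$ and $Z'$. The polynomial defining $Z'$ vanishes on $A\supseteq B$, hence on $Z$. So $Z\subseteq Z'$, and by symmetry $Z=Z'$.

The interval of $Z$ contains at least $2^{|Z|-M}$ sets. Therefore
$$\text{zero sets of size at least }k\text{ form a fraction at most }2^{M-k}\text{ of all subsets of the cube.}\tag{3}$$

If $\operatorname{rdeg} f\le r$, then $f^{-1}(0)$ and $f^{-1}(1)$ are both zero sets, and one of them has size at least $N/2$. So for uniformly random $f$,
$$\Pr[\operatorname{rdeg} f\le r]\le 2^{1+M-N/2}.\tag{4}$$
For $r=\lfloor n/2\rfloor-1$, symmetry of the binomial coefficients gives $2M+\binom n{\lfloor n/2\rfloor}\le N$. This proves (d) and completes the proof of Theorem 1. ∎

**Remarks.**

1. For $r\le n/2-\sqrt n$, Chebyshev's inequality gives $M\le N/8$. So (4) also recovers the failure probability $2^{-\Omega(2^n)}$ obtained in [1].
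2. The floor in (d) can be dropped at the cost of a larger failure probability. For every $r<n/2$ we have $M\le N/2$. The probability that both fibres of $f$ have size less than $N/2+n$ is at most $2n\binom{N}{N/2}2^{-N}\le 2n/\sqrt N$. Applying (3) with $k=N/2+n$ gives
$$\Pr[\operatorname{rdeg} f<n/2]\le 2^{1-n}+2n\,2^{-n/2}.$$

## 3. Partial functions

For a partial Boolean function, the identity $f=p/q$ is required only on the domain. The formula $\operatorname{rdeg} f=\max(\nu_0,\nu_1)$ still holds, with the same proof.

The last two bullets in the proof of (a) apply unchanged. They give the general bound of [1]: a nonconstant partial function that takes the same value on $t$ entire levels has rational degree at least $t/2$.

As in [1], let $\widetilde{\deg} f$ be the least degree of a function $P:\{0,1\}^n\to[-1,1]$ that is within $1/3$ of $(-1)^f$ on the domain. The quantum query and oracle separations of [1] rest on separating $\operatorname{rdeg}$ from $\widetilde{\deg}$ in both directions.

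**Proposition 4.**

(i) Let $f(0)=0$, and let $f(x)=1$ for $|x|\ge n/2$. Then $\widetilde{\deg} f\le3$ and $\operatorname{rdeg} f\ge\lfloor n/2\rfloor+1$.

(ii) Let $n=2m+1$, and let $f(x)=|x|-m$ on levels $m$ and $m+1$. Then $\operatorname{rdeg} f=1$ and $\widetilde{\deg} f\ge(n+1)/6$.

For the direction in (ii), [1] cites a theorem of Nayak and Wu [13]. We use instead the commutator method of Aaronson et al. [10].

*Proof.* (i) Take $P=2(1-|x|/n)^3-1$ for the upper bound. Apply Lemma 3 to $p_0$ with centre $0$ for the lower bound.

(ii) The rational degree is clear. Let $P$ be an approximation of degree $e$, viewed as a diagonal matrix, and let $A$ be the adjacency matrix of the cube. The two middle levels form an $(m+1)$-regular bipartite graph, and $P$ drops by at least $4/3$ along each upward edge. Testing $PA-AP$ against the indicators of these two levels gives
$$\|PA-AP\|\ge\tfrac43(m+1).$$

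In the Fourier basis, $A=nI-2\sum_{k=1}^n\Pi_k$, where $\Pi_k$ projects onto the characters of degree at least $k$. The matrix
$$P\Pi_k-\Pi_kP=(I-\Pi_k)P\Pi_k-\Pi_kP(I-\Pi_k)$$
consists of two off-diagonal blocks of norm at most $1$, so it has norm at most $1$.

Multiplication by $P$ changes the degree of a character by at most $e$. So this matrix is supported on rows and columns of degrees $k-e,\dots,k+e-1$. These ranges are disjoint as $k$ runs through one residue class modulo $2e$, so each class contributes a sum of norm at most $1$. Hence $\|PA-AP\|\le4e$, and $e\ge(m+1)/3=(n+1)/6$. ∎

## 4. Removing the depth: proof of Theorem 2

Rational degree is not additive under XOR: both $x_1$ and $x_1\oplus x_2$ have rational degree $1$. We repair this by adding the degrees of numerator and denominator, and by working at one input at a time.

For a real function $F$ on a cube and a point $\alpha$ with $F(\alpha)\neq0$, define
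$$\sigma(F,\alpha)=\min\{\deg u+\deg(uF):u(\alpha)\neq0\}.$$

**Lemma 5.** If $F$ and $G$ have disjoint variables and $F(\alpha)G(\beta)\ne0$, then
$$\sigma(FG,(\alpha,\beta))\ge\sigma(F,\alpha)+\sigma(G,\beta).$$

*Proof.* Order monomials by degree and then lexicographically. There is a basis $u_1,u_2,\dots$ of the functions on the cube of $F$ such that

- the $u_i$ have distinct leading monomials, and
- the nonzero $u_iF$ have distinct leading monomials.

To construct it, start from the monomials in increasing order. For each $i$ in turn, subtract multiples of earlier $u_j$ from $u_i$ until $u_iF$ is zero or has a new leading monomial. This leaves the leading monomial of $u_i$ unchanged. Choose such a basis $v_1,v_2,\dots$ for $G$ as well.

Let $U=\sum c_{ij}u_iv_j$ be nonzero at $(\alpha,\beta)$. Then $UFG=\sum c_{ij}(u_iF)(v_jG)$. Leading monomials in disjoint variables multiply, so in each of these two sums the nonzero terms have distinct leading monomials. Each sum therefore has degree at least that of any of its nonzero terms.

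Pick $i,j$ with $c_{ij}u_i(\alpha)v_j(\beta)\neq0$. The corresponding term is nonzero in both sums, so
$$\deg U+\deg(UFG)\ge\deg u_i+\deg v_j+\deg(u_iF)+\deg(v_jG)\ge\sigma(F,\alpha)+\sigma(G,\beta).\qquad∎$$

AND is a product of $0/1$ values, and XOR is a product of $\pm1$ values. The next lemma lets us apply Lemma 5 to both.

**Lemma 6.** If $f$ is Boolean and $f(\alpha)=1$, then $\sigma(f,\alpha)=\sigma(\pm(-1)^f,\alpha)$.

*Proof.* Let $F$ be $f$ or $\pm(-1)^f$, so that $F^2=F$ or $F^2=1$. If $\deg(uF)<\deg u$, then replacing $u$ by $uF$ does not increase $\deg u+\deg(uF)$, and afterwards $\deg u\le\deg(uF)$. Hence
$$\sigma(F,\alpha)=\min\{\deg u+\max(\deg u,\deg(uF)):u(\alpha)\ne0\}.$$
The inner maximum is the largest degree in $\operatorname{span}\{u,uF\}=\operatorname{span}\{u,uf\}$, which does not depend on the choice of $F$. ∎

For nonconstant Boolean $f$, put
$$\sigma_1(f)=\max_{f(\alpha)=1}\sigma(f,\alpha),\qquad\sigma_0(f)=\sigma_1(1-f).$$
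Neither quantity increases on passing to a nonconstant restriction. Taking $u=p_b$ shows that $\sigma_b(f)\le2\nu_b(f)$. For nonconstant $f,g$ on disjoint variables and $b,c\in\{0,1\}$, the two lemmas give
$$\sigma_1(f\wedge g)\ge\sigma_1(f)+\sigma_1(g),\qquad\sigma_0(f\vee g)\ge\sigma_0(f)+\sigma_0(g),\tag{5}$$
$$\sigma_{b\oplus c}(f\oplus g)\ge\sigma_b(f)+\sigma_c(g).\tag{6}$$

*Proof of Theorem 2.* We may assume $f$ is nonconstant. Prune the formula as in (c), and rewrite it using NOT gates, binary XOR gates and monotone gates. We show by induction that every subformula $h$ satisfies
$$\deg h\le\sigma_0(h)\sigma_1(h).$$
This gives $\deg f\le4\nu_0(f)\nu_1(f)\le4(\operatorname{rdeg} f)^2$, as required.

*Variables and negations.* A variable has $\sigma_0=\sigma_1=1$. A NOT gate swaps $\sigma_0$ and $\sigma_1$.

*XOR gates.* Let $h=h_1\oplus h_2$ and $t\in\{0,1\}$. Average the two instances of (6) with $b\oplus c=t$. The AM–GM inequality and the induction hypothesis then give
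$$\sigma_t(h)\ge\sum_{i=1}^2\frac{\sigma_0(h_i)+\sigma_1(h_i)}2\ge\sqrt{\deg h_1}+\sqrt{\deg h_2}.$$
So $\sigma_0(h)\sigma_1(h)\ge\deg h_1+\deg h_2\ge\deg h$.

*Monotone gates.* Let $h=G(h_1,\dots,h_m)$, and put $a_i=\sigma_1(h_i)$ and $b_i=\sigma_0(h_i)$. Replace each $h_i$ by $\mathrm{AND}_{a_i}\circ\mathrm{OR}_{b_i}$ on a fresh block of variables. The replacement has degree $a_ib_i\ge\deg h_i$. Call the resulting monotone function $h^*$.

Choose a monomial $\prod_{i\in R}z_i$ of $G$ that maximizes $W=\sum_{i\in R}a_ib_i$. Then $\deg h\le W$. In the expansion of $h^*$, the product of all variables in the blocks $i\in R$ arises from this monomial of $G$, and by maximality from no other. So $\deg h\le W\le\deg h^*$.

A minterm of $h^*$ is obtained by choosing a minterm $S$ of $G$ and one minterm in each block $i\in S$. Its size is therefore $\sum_{i\in S}a_i$. Fixing $h_j=0$ for $j\notin S$ restricts $h$ to $\bigwedge_{i\in S}h_i$, so by (5) this size is at most $\sigma_1(h)$. Dually, every maxterm of $h^*$ has size at most $\sigma_0(h)$.

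Applying (1) and (2) to $h^*$ gives $\deg h\le\deg h^*\le\sigma_0(h)\sigma_1(h)$. ∎
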